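\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\myparagraph}[1]{\par\smallskip\par\noindent{\bf{}#1:~}}
\newcommand{\alg}[1]{\mbox{\sf #1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\mainmatter

\title{A Simple Branching Algorithm for\\ Graph Partitioning Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Branching Algorithm for Graph Partitioning Problems}
\institute{}

\maketitle

\begin{abstract}
A {\em fixed cardinality graph partitioning problem (FGPP)} asks for $k$ nodes
of a graph $G=(V,E)$ that optimize a given linear combination of the number of
edges inside the chosen set and the number of edges leaving it. Shachnai and
Zehavi proved that every FGPP has a deterministic $O^*(4^{k+o(k)}\Delta^k)$ time
algorithm, where $\Delta\geq 1$ is the maximum degree of $G$. Their proof relies
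on representative families and on an algorithm for weighted exact cover.

We give a short, self-contained proof that uses only a bounded search tree.
The resulting algorithm runs in time $O(4^k\Delta^k(|V|+|E|))$ and in
polynomial space.
\end{abstract}

\section{Introduction}

Many graph problems ask for a prescribed number of nodes that span, cover or cut
as many (or as few) edges as possible. {\em Fixed cardinality graph partitioning
problems (FGPPs)} treat these questions together. An FGPP is determined by two
constants $\alpha_1,\alpha_2\in\mathbb{R}$ and a choice between maximization and
minimization. In a graph $G=(V,E)$, the {\em value} of a set $X\subseteq V$ is
$\val(X)=\alpha_1m_1+\alpha_2m_2$, where $m_1$ counts the edges inside $X$ and
$m_2$ counts the edges between $X$ and $V\setminus X$. Given $G$, $k$ and $p$, we
must decide whether some set of $k$ nodes has value at least $p$ (in a max-FGPP)
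or at most $p$ (in a min-FGPP). Thus, {\sc $k$-Densest Subgraph} is the max-FGPP
with $(\alpha_1,\alpha_2)=(1,0)$, {\sc Max $(k,n-k)$-Cut} is the max-FGPP with
$(0,1)$, and {\sc Min $k$-Vertex Cover} is the min-FGPP with $(1,1)$.

We take as parameters $k$ and the maximum degree $\Delta\geq 1$ of $G$. The
notation $O^*$ suppresses polynomial factors.

\myparagraph{Related Work}The three problems above are W[1]-hard when $k$ is the
only parameter (see \cite{cai}). Cai et al.~\cite{randsep} introduced random
separation to solve such problems on graphs of bounded degree. Bonnet et
al.~\cite{bonnet} defined the class of FGPPs, under the name of local graph
partitioning problems, and gave two branching algorithms. The first has a search
tree with at most $(\Delta+1)^k$ leaves and applies to {\em degrading} FGPPs,
which in the case of maximization are those with $\alpha_1\leq 2\alpha_2$. The
second applies to all FGPPs and runs in time $O^*((k\Delta)^{2k})$.

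Shachnai and Zehavi \cite{sz} removed the factor $k^{O(k)}$, settling a question
from \cite{bonnet}. Their main theorem solves every FGPP in time
$O(4^{k+o(k)}\Delta^k(|V|+|E|)|V|)$. For degrading FGPPs they call the first
algorithm of \cite{bonnet}. For the others, they enumerate connected subgraphs
\cite{ks12} to form an instance of weighted exact cover, shrink this instance
with a fast construction of representative families \cite{fls,szrep}, and solve
it by adapting a packing algorithm of Zehavi~\cite{zehavi}. Later work on FGPPs
quotes this bound \cite{koana} and uses the algorithm as a subroutine
\cite{fgik}; we know of no other proof of the theorem. A related framework of
Komusiewicz and Sorge \cite{ks15} also starts from the enumeration of connected
subgraphs, and handles disconnected solutions by randomized color coding.

\myparagraph{Contribution}We give an elementary proof of the theorem of Shachnai
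and Zehavi, with a slightly better bound: every FGPP can be solved
deterministically in time $O(4^k\Delta^k(|V|+|E|))$ and polynomial space (see
Section~\ref{sec:main}). The proof consists of a count of connected sets, an
exchange argument and the summation of one series. It uses no representative
families, packing algorithms or derandomization, and it takes no earlier result
as a black box.

\myparagraph{Techniques}Our starting point is the greedy branching of Bonnet et
al.~\cite{bonnet}. Their second algorithm finds, for each size $i$, the best
connected set $S_i$ that can be added to the current partial solution. An
exchange argument then shows that it suffices to branch on single nodes in or
next to these sets. The sets $S_i$, the idea of exchanging a component for one of
them, and our rule for degrading FGPPs all come from \cite{bonnet}. As in
\cite{sz}, we use the fact that in a non-degrading FGPP an edge between two
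parts of a solution can only help.

The new step is to apply the exchange to a {\em smallest} component of what
remains of an optimal solution, and to branch on a {\em whole} component. We may
then assume that some component, say of size $j$, meets $S_1\cup\dots\cup S_j$.
This union has only $O(j^2)$ nodes, however large $k$ is. A branch that makes
little progress therefore has few places to start, and this is what eliminates
the factor $k^{O(k)}$.

\myparagraph{Notation}For disjoint $A,B\subseteq V$, we write $E(A,B)$ for the
set of edges between $A$ and $B$. The set $N[v]$ consists of $v$ and its
neighbors. A nonempty set $C\subseteq V$ is {\em connected} if the induced
subgraph $G[C]$ is connected, and the {\em components} of a set $Y$ are the
node-sets of the connected components of $G[Y]$. The graph is simple and is given
by adjacency lists. Adding or comparing two values takes constant time.

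\section{Solving FGPPs in Time $O^*(4^k\Delta^k)$}\label{sec:main}

Section~\ref{sec:list} bounds the number of connected sets through a node.
Section~\ref{sec:branch} gives the branching rule and shows that it is correct
and has few branches. The algorithm follows in Section~\ref{sec:alg}.

Negating $\alpha_1$, $\alpha_2$ and $p$ turns a min-FGPP into a max-FGPP, so we
fix a max-FGPP $\Pi$. We may assume that $1\leq k\leq|V|$. If $\Delta=1$, then
$G$ is a matching together with isolated nodes. In this case a pair $(m_1,m_2)$
of nonnegative integers is attained by a set of $k$ nodes iff $m_1+m_2\leq|E|$
and $0\leq k-2m_1-m_2\leq|V|-2|E|$, so it is enough to test $O(k^2)$ pairs. From
now on, $\Delta\geq 2$.

Let $\beta=\alpha_1-2\alpha_2$. For disjoint $A,B\subseteq V$, we have
\begin{equation}\label{eq:union}
\val(A\cup B)=\val(A)+\val(B)+\beta\,|E(A,B)|.
\end{equation}
Indeed, an edge of $E(A,B)$ contributes $\alpha_1$ to $\val(A\cup B)$ and
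$2\alpha_2$ to $\val(A)+\val(B)$, while any other edge contributes the same
amount to both.

\subsection{Listing Connected Sets}\label{sec:list}

The bound in the next lemma is well known (see, e.g., \cite{bollobas,ks15}). We
include a proof by the standard encoding of a search tree.

\begin{lemma}\label{lem:list}
There is a procedure \alg{ListSets}$(v,j)$ that lists, possibly with repetitions,
exactly the connected sets of size $j$ that contain the node $v$. The list has at
most $(e(\Delta-1))^{j-1}$ entries, and is generated in time
$O(j\Delta(e(\Delta-1))^{j-1})$ and polynomial space.
\end{lemma}

\begin{proof}
The case $j=1$ is trivial, so let $\ell=j-1\geq 1$ and $d=\Delta-1\geq1$. Given a
connected set $C\ni v$ of size $j$, run BFS in $G[C]$ from $v$, and let
$v=v_1,v_2,\dots,v_j$ be the order of discovery. For $h=1,\dots,\ell$, go through
the neighbors of $v_h$ in $G$, skipping the parent of $v_h$, and write $1$ for
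each child of $v_h$ and $0$ for each other neighbor. This gives at most $d+1$
bits for $v_1$ and at most $d$ bits for each later node. Since $v_j$ has no
children, padding with zeros yields a string of length $\ell d+1$ with exactly
$\ell$ ones. The set $C$ is recovered from this string in time $O(j\Delta)$ by
replaying the search from $v$.

\alg{ListSets} replays, one at a time, all strings of this length with $\ell$
ones. Whenever a replay reaches $j$ distinct nodes, it outputs them; they form a
connected set containing $v$. The number of strings is
\[
\binom{\ell d+1}{\ell}\leq d^{\ell}\,\frac{(\ell+1)^{\ell}}{\ell!}
=d^{\ell}\prod_{h=1}^{\ell}\Bigl(1+\frac1h\Bigr)^{h}\leq(ed)^{\ell},
\]
which proves the lemma.\qed
\end{proof}

\subsection{A Procedure for Extending a Partial Solution}\label{sec:branch}

Let $T\subseteq V$ be the set of nodes chosen so far. An {\em extension} of $T$
is a set of $k$ nodes containing $T$. We denote the largest value of an extension
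by $\opt(T)$, and call an extension {\em optimal} if it has this value.

Suppose that $r=k-|T|\geq 1$. Procedure \alg{Branch} (see the pseudocode below)
generates a list ${\cal B}(T)$ of sets that may be added to $T$ next. Each of
them is nonempty, is disjoint from $T$, and has size at most $r$. Note that $S_1$
is always a single node, since $T\neq V$.

\renewcommand{\thealgorithm}{}
\floatname{algorithm}{Procedure}
\begin{algorithm}[!ht]
\caption{\alg{Branch}($T$)}
\begin{algorithmic}[1]
\STATE\label{step:best} {\bf for} $i=1,\dots,r$ {\bf do} $S_i\Leftarrow$ a
connected set $S\subseteq V\setminus T$ of size $i$ that maximizes
$\val(T\cup S)$, or $\emptyset$ if there is no such set. {\bf end for}
\IF{$\beta\leq 0$}
  \STATE let $S_1=\{s\}$, and {\bf output} $\{u\}$ for each
  $u\in N[s]\setminus T$.
\ELSE
  \FORALL{$j\in\{1,\dots,r\}$ and $v\in S_1\cup\dots\cup S_j$}
    \STATE\label{step:out} {\bf output} each set in \alg{ListSets}$(v,j)$ that
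    is disjoint from $T$.
  \ENDFOR
\ENDIF
\end{algorithmic}
\end{algorithm}

We first show that one of these choices is right.

\begin{lemma}\label{lem:exchange}
Some optimal extension of $T$ contains a set in ${\cal B}(T)$.
\end{lemma}

\begin{proof}
Let $X$ be an optimal extension, and let $Y=X\setminus T$. Choose $C\subseteq Y$
to be any single node if $\beta\leq0$, and a smallest component of $Y$ if
$\beta>0$. Put $S=S_{|C|}$ and $R=Y\setminus C$. Since $C$ is one of the
candidates in Step~\ref{step:best}, we have $|S|=|C|$ and
$\val(T\cup S)\geq\val(T\cup C)$. If $S\cap Y=\emptyset$, then $X'=T\cup S\cup R$
is an extension of $T$, and applying (\ref{eq:union}) to $(T\cup S)\cup R$ and to
$(T\cup C)\cup R$ gives
\begin{equation}\label{eq:swap}
\val(X')-\val(X)\;\geq\;\beta\,\bigl(|E(S,R)|-|E(C,R)|\bigr).
\end{equation}

Suppose that $\beta\leq0$, so $S=\{s\}$. If $Y$ contains a node $u\in N[s]$, then
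$X$ contains $\{u\}\in{\cal B}(T)$. Otherwise, $S\cap Y=\emptyset$ and
$E(S,R)=\emptyset$. By (\ref{eq:swap}), $X'$ is optimal, and it contains
$S\in{\cal B}(T)$.

Now suppose that $\beta>0$. Then ${\cal B}(T)$ consists of the connected sets
$D\subseteq V\setminus T$ of size at most $r$ that meet
$S_1\cup\dots\cup S_{|D|}$. If $S=S_{|C|}$ meets $Y$, then it meets a component
$D$ of $Y$. The choice of $C$ gives $|C|\leq|D|$, so $X$ contains
$D\in{\cal B}(T)$. Otherwise, $S\cap Y=\emptyset$. As $C$ is a component of $Y$,
we have $E(C,R)=\emptyset$. By (\ref{eq:swap}), $X'$ is optimal, and it contains
$S\in{\cal B}(T)$.\qed
\end{proof}

Next, we count the branches, discounting each by the progress that it makes.
Sums over ${\cal B}(T)$ include repetitions.

\begin{lemma}\label{lem:weight}
We have $\sum_{C\in{\cal B}(T)}(4\Delta)^{-|C|}\leq\frac45$. Moreover,
\alg{Branch}$(T)$ runs in time $O((4\Delta)^r(|V|+|E|))$ and polynomial space.
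\end{lemma}

\begin{proof}
If $\beta\leq0$, the sum is at most $(\Delta+1)/(4\Delta)\leq\frac12$. Let
$\beta>0$. Since $|S_1\cup\dots\cup S_j|\leq\binom{j+1}{2}$ and $e<3$,
Lemma~\ref{lem:list} shows that ${\cal B}(T)$ has at most
$\binom{j+1}{2}(3\Delta-3)^{j-1}$ entries of size $j$. Using
$\sum_{j\geq1}\binom{j+1}{2}z^{j-1}=(1-z)^{-3}$ for $0\leq z<1$, we get
\[
\sum_{C\in{\cal B}(T)}(4\Delta)^{-|C|}
\leq\frac{1}{4\Delta}\sum_{j\geq1}\binom{j+1}{2}
\Bigl(\frac{3\Delta-3}{4\Delta}\Bigr)^{j-1}
=\frac{16\Delta^2}{(\Delta+3)^3}\leq\frac{64}{81}<\frac45 .
\]
Here $(\Delta+3)^3\geq\frac{81}{4}\Delta^2$ is the AM--GM inequality for the
numbers $\frac\Delta2,\frac\Delta2,3$.

For the running time, we mark the nodes of $T$ and compute $\val(T)$ in time
$O(|V|+|E|)$. Then, for a set $S$ of size $j$, we can test whether
$S\cap T=\emptyset$ and compute $\val(T\cup S)$ by (\ref{eq:union}) in time
$O(j\Delta)$. Step~\ref{step:best} calls \alg{ListSets}$(v,j)$ for all $v\in V$
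and $j\leq r$, keeping only the best set of each size, and Step~\ref{step:out}
repeats some of these calls. Up to a constant factor, the time spent on each $v$
is at most
\[
\sum_{j=1}^r j\Delta(3\Delta)^{j-1}
\leq(4\Delta)^r\sum_{j\geq1}j\Bigl(\frac34\Bigr)^j=12\,(4\Delta)^r .
\]
No list is stored, so the space is polynomial.\qed
\end{proof}

\subsection{A Search Algorithm for Any FGPP}\label{sec:alg}

Algorithm \alg{SearchAlg} (see the pseudocode below) tries the sets in
${\cal B}(T)$ one by one, as \alg{Branch} generates them. We accept the instance
$(G,k,p)$ iff \alg{SearchAlg}$(\emptyset)\geq p$.

\renewcommand{\thealgorithm}{1}
\floatname{algorithm}{Algorithm}
\begin{algorithm}[!ht]
\caption{\alg{SearchAlg}($T$)}
\begin{algorithmic}[1]
\STATE {\bf if} $|T|=k$ {\bf then} {\bf return} $\val(T)$. {\bf end if}
\STATE {\bf return} the maximum of \alg{SearchAlg}$(T\cup C)$ over all sets $C$
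output by \alg{Branch}$(T)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Every FGPP can be solved deterministically in time $O(4^k\Delta^k(|V|+|E|))$ and
polynomial space.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:exchange} and~\ref{lem:weight}, we can argue as follows.
Choose $M=O(|V|+|E|)$ such that a call \alg{SearchAlg}$(T)$ with $r=k-|T|$ takes
time at most $M(4\Delta)^r$ apart from its recursive calls. (Each call is charged
for writing down its own argument.) We prove by induction on $r$ that the call
returns $\opt(T)$ and takes total time at most $5M(4\Delta)^r$.

Both claims are clear for $r=0$, so let $r\geq1$. For each $C\in{\cal B}(T)$, the
recursive call returns $\opt(T\cup C)\leq\opt(T)$. By Lemma~\ref{lem:exchange},
equality holds for at least one $C$, so the call returns $\opt(T)$. By
Lemma~\ref{lem:weight}, the total time is at most
\[
M(4\Delta)^r+\sum_{C\in{\cal B}(T)}5M(4\Delta)^{r-|C|}
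\leq M(4\Delta)^r+4M(4\Delta)^r=5M(4\Delta)^r .
\]
Taking $T=\emptyset$ shows that $\Pi$ is solved in the stated time. The recursion
has depth at most $k$, and each level uses polynomial space.\qed
\end{proof}

\begin{remark}
The same algorithm is faster than stated when $\Delta$ is large. Let
$b=e(\Delta-1)+(4\Delta)^{2/3}$, so that $\Delta+1\leq b\leq4\Delta$. If we keep
the constant $e$ in the proof of Lemma~\ref{lem:weight}, we find that
\alg{Branch}$(T)$ takes time $O^*(b^r)$, and that
$\sum_{C\in{\cal B}(T)}b^{-|C|}$ is at most $(\Delta+1)/b\leq 1$ for
$\beta\leq 0$ and at most $b^2/(b-e(\Delta-1))^3=b^2/(4\Delta)^2\leq1$ for
$\beta>0$. The induction above then bounds the time of a call by $(r+1)b^r$ times
a fixed polynomial. Hence, \alg{SearchAlg} runs in time
$O^*((e\Delta+O(\Delta^{2/3}))^k)$.
\end{remark}

\end{document}
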